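\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Boussinesq equations]{Global regularity for the Boussinesq equations with horizontal fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha,\beta\in(0,1]$, and consider the two-dimensional Boussinesq equations with dissipation $|\partial_1|^{2\alpha}$ in the velocity equation and $|\partial_1|^{2\beta}$ in the temperature equation. We prove that if
$$\alpha+\beta\geq 1,$$
then for $s>2$, arbitrary data and forces in $H^s(\R^2)\times H^{s-1}(\R^2)$ generate a unique global solution, with a bound in terms of their norms. The condition is also necessary for such a bound: if $\alpha+\beta<1$, then arbitrarily small data and forces can produce arbitrarily large solutions in arbitrarily short time.
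\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha,\beta\in(0,1]$ and $\nu,\kappa>0$, and let $\Lambda_1^{\gamma}$ be the Fourier multiplier on $\R^2$ with symbol $|\xi_1|^{\gamma}$. The Boussinesq system with horizontal fractional dissipation is
\begin{equation}\label{B}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nu\Lambda_1^{2\alpha}u+\nabla\Pi=\theta e_2+F,\\
&\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda_1^{2\beta}\theta=G,\\
&\dv u=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $\theta$ the temperature, $\Pi$ the pressure, and $F,G$ are given forces. The vorticity $\omega=\curl u=\partial_1u_2-\partial_2u_1$ satisfies
\begin{equation}\label{V}
\partial_t\omega+u\cdot\nabla\omega+\nu\Lambda_1^{2\alpha}\omega=\partial_1\theta+\curl F.
\end{equation}
We measure solutions and forces in the spaces
$$X^s=\{(u,\theta)\in H^s(\R^2;\R^2)\times H^{s-1}(\R^2;\R):\ \dv u=0\}.$$

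The global regularity problem for the unforced equations has been studied for many kinds of dissipation. Chae \cite{chae} and Hou and Li \cite{houli} proved that a full Laplacian in the velocity equation suffices, and Chae also treated a full Laplacian in the temperature equation. Hmidi, Keraani and Rousset \cite{hkr1,hkr2} replaced it by $(-\Delta)^{1/2}$ in both cases. For recent progress with isotropic fractional dissipation in both equations, see \cite{swxy,lwxy}. Vertical dissipation was treated by Cao and Wu \cite{caowu} and by Li and Titi \cite{lititi}.

For horizontal dissipation, Danchin and Paicu \cite{dp} proved two theorems, in each of which one of the coefficients $\nu,\kappa$ vanishes.

\begin{theorem}\label{thmA}
Let $\alpha=1$, $\nu>0$, $\kappa=0$, $(F,G)=0$ and $s>2$. For every $(u_0,\theta_0)\in X^s$, system \eqref{B} has a unique solution in $C([0,\infty);X^s)$.
\end{theorem}

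\begin{theorem}\label{thmB}
Let $\beta=1$, $\kappa>0$, $\nu=0$, $(F,G)=0$ and $1<\sigma<3/2$. Suppose that $u_0\in H^1$ is divergence free with bounded vorticity, $\theta_0\in H^1$ and $\Lambda_1^{\sigma}\theta_0\in L^2$. Then \eqref{B} has a unique global solution which keeps this regularity.
\end{theorem}

Larios, Lunasin and Titi \cite{llt} improved the uniqueness theory in the setting of Theorem \ref{thmA}. Wu, Xu and Ye \cite{wxy} studied the fractional system \eqref{B} in order to find out how little horizontal dissipation is needed. Using anisotropic embedding and interpolation inequalities, they obtained global regularity for a restricted range of exponents. Theirs is the earlier work closest to the present one.

Theorems \ref{thmA} and \ref{thmB} correspond to the two ends of the segment $\alpha+\beta=1$. To our knowledge, it has remained open whether global regularity holds on this whole segment and everywhere above it. The open cases include $\alpha=\beta=1/2$, and small $\beta$ with $\alpha<1$. We answer this question as follows.

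\begin{theorem}\label{main}
Let $\alpha,\beta\in(0,1]$ with $\alpha+\beta\ge1$, and let $s>2$. Suppose that $(u_0,\theta_0)\in X^s$ and $(F,G)\in L^1_{\rm loc}([0,\infty);X^s)$. Then \eqref{B} has a unique solution $(u,\theta)\in C([0,\infty);X^s)$. If
\begin{equation}\label{data}
\|(u_0,\theta_0)\|_{X^s}+\int_0^T\|(F,G)\|_{X^s}\,dt\le R,
\end{equation}
then $\sup_{t\le T}\|(u,\theta)(t)\|_{X^s}$ is bounded by a constant depending only on $\alpha,\beta,\nu,\kappa,s$, $R$ and an upper bound for $T$.
\end{theorem}

Below the segment, this conclusion fails even for small data and short times. By a \emph{smooth solution} on $[0,T]$ we mean one with $(u,\theta)\in C^1([0,T];X^k)$ and $(F,G)\in C([0,T];X^k)$ for every $k$.

\begin{theorem}\label{sharp}
Let $\alpha,\beta\in(0,1]$ with $\alpha+\beta<1$, and let $s>2$. For every $\varepsilon>0$ there are $T\in(0,\varepsilon]$, data and forces satisfying \eqref{data} with $R=\varepsilon$, and a corresponding smooth solution of \eqref{B} on $[0,T]$, such that $\sup_{t\le T}\|u(t)\|_{H^s}\ge1/\varepsilon$.
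\end{theorem}

When $\alpha+\beta\ge1$, the energy method bounds $\omega$ in $L^2$. The difficulty is to go further, since there is no vertical smoothing and one of the exponents may be arbitrarily small. As observed in \cite{dp}, every entry of $\nabla u$ except the shear $\partial_2u_1$ is a horizontal derivative. Our main tool is an estimate for the commutator of $u\cdot\nabla$ with a fractional derivative (Lemma \ref{comm}), in which the shear is measured only in $L^q$. It turns an $L^q$ bound for $\omega$ into a Sobolev bound for $\theta$, and this returns a bound for $\omega$ with any exponent below $2q$. An iteration between the integrability of $\omega$ and the fractional regularity of $\theta$ is also used for the isotropic system in \cite{swxy}. The identity \eqref{double}, from which we start, is familiar from compactness estimates for transport equations, see \cite{bj}. For Theorem \ref{sharp} we let a small smooth drift act on a rapidly oscillating wave, a device used for the Euler equations in \cite{hm}. Here the drift is a travelling wave, whose speed is adjusted to the two dissipation rates.

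The notation $A\lesssim B$ stands for $A\le CB$, where $C$ may depend on $\nu,\kappa$ and on the exponents involved. We write $\|\cdot\|_p$ for the $L^p$ norm and $p'$ for the exponent conjugate to $p$. The multipliers $\Lambda^\gamma$, $J^\gamma$ and $J_1^\gamma$ have symbols $|\xi|^\gamma$, $(1+|\xi|^2)^{\gamma/2}$ and $(1+\xi_1^2)^{\gamma/2}$, and $(f,g)_{H^\sigma}=(J^\sigma f,J^\sigma g)_{L^2}$. For $0<\gamma\le1$ we have $\|J_1^\gamma f\|_2^2\le\|f\|_2^2+\|\Lambda_1^\gamma f\|_2^2$. Finally, $\delta_hf=f(\cdot+h)-f$ for $h\in\R^2$, and $\delta^1_y=\delta_{(y,0)}$, $\delta^2_z=\delta_{(0,z)}$.

\section{Proof of Theorem \ref{main}: $L^q$ bounds for the vorticity}

In this section and the next we assume that $\alpha+\beta\ge1$. The functions in the lemmas are real valued and belong to $H^\infty=\bigcap_kH^k$.

Fix an even function $\phi\in C_0^\infty(\R)$ with $0\le\phi\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $m\ge0$ let $S_m$ be the multiplier with symbol $\phi(2^{-m}\xi_1)$, and let $S_m=0$ for $m<0$. Put
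$$P_m=S_m-S_{m-1},\qquad Q_m=I-S_{m-4},\qquad m\ge0.$$
These operators act only in $x_1$ and are uniformly bounded on every $L^p$. Moreover, $\|\partial_1P_mf\|_p\lesssim2^m\|P_mf\|_p$. Comparing Fourier supports, we see that $S_{m-4}P_m=0$ and
\begin{equation}\label{orth}
\int(S_{m-4}f_1)(S_{m-4}f_2)P_mf_3\,dx=0.
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{LP}
\sum_{m\ge0}2^{2m\gamma}\big(\|P_mf\|_{H^\sigma}^2+\|Q_mf\|_{H^\sigma}^2\big)\lesssim\|J_1^\gamma f\|_{H^\sigma}^2,\qquad\gamma>0.
\end{equation}
Since $\int_{\R}(1+|\xi|^2)^{-1}d\xi_2=\pi(1+\xi_1^2)^{-1/2}$, the integral of $(1+|\xi|^2)^{-1}$ over the support of the symbol of $P_m$ is bounded uniformly in $m$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{bern}
\|P_mf\|_\infty\lesssim\|P_mf\|_{H^1}.
\end{equation}

\begin{lemma}\label{energy}
Let $(u,\theta)$ be a smooth solution of \eqref{B}, $\sigma\ge1$, $M=(\nu\kappa)^{-1}$ and $E_\sigma=\|u\|_{H^\sigma}^2+M\|\theta\|_{H^{\sigma-1}}^2$. Then
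\begin{multline*}
\frac{d}{dt}E_\sigma+\nu\|J_1^\alpha u\|_{H^\sigma}^2+\nu^{-1}\|J_1^\beta\theta\|_{H^{\sigma-1}}^2\\
\le CE_\sigma+2(F-u\cdot\nabla u,u)_{H^\sigma}+2M(G-u\cdot\nabla\theta,\theta)_{H^{\sigma-1}}.
\end{multline*}
\end{lemma}

\begin{proof}
Since $\dv u=0$, we have $|\widehat{u_2}|=|\xi_1||\xi|^{-1}|\widehat u|$. Also,
$$(1+|\xi|^2)^{1/2}|\xi_1||\xi|^{-1}\le(1+\xi_1^2)^{1/2}\le(1+\xi_1^2)^{(\alpha+\beta)/2}.$$
Hence the buoyancy term satisfies
$$2|(\theta,u_2)_{H^\sigma}|\le\nu\|J_1^\alpha u\|_{H^\sigma}^2+\nu^{-1}\|J_1^\beta\theta\|_{H^{\sigma-1}}^2.$$
The dissipation in the identity for $dE_\sigma/dt$ is $2\nu\|\Lambda_1^\alpha u\|_{H^\sigma}^2+2\nu^{-1}\|\Lambda_1^\beta\theta\|_{H^{\sigma-1}}^2$. Up to $CE_\sigma$, this is at least twice the right side above.
\end{proof}

For $\gamma\ge0$, set
$$N_\gamma(v)=\Big(\sum_{m\ge0}2^{2m\gamma}\|P_mv\|_\infty^2\Big)^{1/2}.$$
This norm is invariant under translations.

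\begin{lemma}\label{pot}
For $0<\gamma\le1$,
$$\Big|\int\partial_1v\,g^2\,dx\Big|\lesssim N_{1-\gamma}(v)\|g\|_2\|J_1^\gamma g\|_2.$$
\end{lemma}

\begin{proof}
We have $g^2-(S_{m-4}g)^2=(Q_mg)(g+S_{m-4}g)$. Thus, by \eqref{orth},
$$\Big|\int\partial_1P_mv\,g^2\,dx\Big|\lesssim2^m\|P_mv\|_\infty\|Q_mg\|_2\|g\|_2.$$
Sum in $m$, using the Cauchy--Schwarz inequality and \eqref{LP}.
\end{proof}

The next lemma is the commutator estimate mentioned in the introduction.

\begin{lemma}\label{comm}
Let $2\le q<\infty$ and
\begin{equation}\label{range}
0<r<\min\{1-1/q,\ \beta(q-1)\}.
\end{equation}
Let $\dv u=0$, and put $A=\|J_1^\alpha u\|_{H^1}$ and $D=\|J_1^\beta f\|_{H^r}$. Then
$$\Big|\int(u\cdot\nabla f)\Lambda^{2r}f\,dx\Big|\lesssim A\|f\|_{H^r}D+\|\nabla u\|_q\|f\|_\infty^{2/q}D^{2/q'}.$$
\end{lemma}

\begin{proof}
Condition \eqref{range} says that
\begin{equation}\label{range2}
0<rq'<\min\{1,\ r+\beta\}.
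\end{equation}
Let $p=2q'$. Then $1/q+2/p=1$, and
\begin{equation}\label{interp}
\|g\|_p\le\|g\|_\infty^{1/q}\|g\|_2^{1/q'}.
\end{equation}

Let $K(h)=|h|^{-2-2r}$. Since $0<r<1$, we have $\int g\Lambda^{2r}f\,dx=c_r\iint\delta_hg\,\delta_hf\,K\,dx\,dh$. We use this with $g=u\cdot\nabla f$, for which
$$\delta_hg=u\cdot\nabla_x\delta_hf+\delta_hu\cdot\nabla_h\delta_hf.$$
The fields $u$ and $\delta_hu$ are divergence free in $x$ and in $h$, respectively. Integration by parts gives
\begin{equation}\label{double}
\int(u\cdot\nabla f)\Lambda^{2r}f\,dx=-\frac{c_r}2\iint(\delta_hf)^2\,\delta_hu\cdot\nabla K(h)\,dx\,dh.
\end{equation}
Indeed, the boundary term on $|h|=\ell$ is $O(\ell^{2-2r})$ as $\ell\to0$ and $O(\ell^{-1-2r})$ as $\ell\to\infty$.

Write $h=(y,z)$. Using $\partial_2u_2=-\partial_1u_1$, we obtain
$$\delta_hu=\partial_1v_h+w_ze_1,\qquad w_z=\delta_z^2u_1,$$
where
$$v_h(x)=y\int_0^1u\big(x+(ty,z)\big)\,dt-ze_2\int_0^1u_1\big(x+(0,tz)\big)\,dt.$$
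We also write $\delta_hf=g_z+\delta_y^1f_z$, where $g_z=\delta_z^2f$ and $f_z=f(\cdot+(0,z))$. The function $g_z^2w_z$ does not depend on $y$, while $\partial_yK$ is odd in $y$. So their product has integral zero, and the double integral in \eqref{double} equals ${\rm I}_1+{\rm I}_2+2{\rm I}_3$, with
\begin{align*}
{\rm I}_1&=\iint(\delta_hf)^2\,\partial_1v_h\cdot\nabla K\,dx\,dh,\\
{\rm I}_2&=\iint(\delta_y^1f_z)^2\,w_z\,\partial_yK\,dx\,dh,\\
{\rm I}_3&=\iint g_z\,(\delta_y^1f_z)\,w_z\,\partial_yK\,dx\,dh.
\end{align*}
All these integrals converge absolutely, because $u,f\in H^\infty$.

Consider ${\rm I}_1$. Since $1-\beta\le\alpha$, inequalities \eqref{bern} and \eqref{LP} show that
$$N_{1-\beta}(v_h)\lesssim|h|N_\alpha(u)\lesssim|h|A.$$
By Lemma \ref{pot} and the Cauchy--Schwarz inequality,
\begin{equation}\label{I1}
|{\rm I}_1|\lesssim A\int\|\delta_hf\|_2\|\delta_hJ_1^\beta f\|_2\frac{dh}{|h|^{2+2r}}\lesssim A\|f\|_{H^r}D.
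\end{equation}

For ${\rm I}_2$, let $\sigma=\min\{1,r+\beta\}$. We have
$$\|w_z\|_q\le|z|\|\nabla u\|_q,\qquad\|\delta_y^1f\|_2\lesssim\min\{1,|y|\}^\sigma D,\qquad\int_\R|z||\partial_yK|\,dz\lesssim|y|^{-1-2r}.$$
H\"older's inequality and \eqref{interp} now give
\begin{equation}\label{I2}
|{\rm I}_2|\lesssim\|\nabla u\|_q\|f\|_\infty^{2/q}D^{2/q'}\int_\R\min\{1,|y|\}^{2\sigma/q'}\frac{dy}{|y|^{1+2r}}.
\end{equation}
The last integral is finite by \eqref{range2}.

To treat ${\rm I}_3$, define for $z\neq0$ the horizontal convolution operator
$$U_zg(x)=\int_\R g\big(x+(y,0)\big)\partial_yK(y,z)\,dy=-\int_\R\partial_1g\big(x+(y,0)\big)K(y,z)\,dy.$$
These two expressions show that for $1\le b\le\infty$,
\begin{equation}\label{Uz}
\|U_zP_mg\|_b\lesssim|z|^{-1-2r}\min\{2^m,|z|^{-1}\}\|P_mg\|_b.
\end{equation}
Since $\int\partial_yK\,dy=0$, we have ${\rm I}_3=\iint w_zg_zU_zf_z\,dx\,dz$. We expand $f_z=\sum_mP_mf_z$ and use \eqref{orth} to get
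$$|{\rm I}_3|\le\sum_{m\ge0}{\rm H}_m+\sum_{m\ge4}{\rm L}_m,$$
where
\begin{align*}
{\rm H}_m&=\iint|Q_mw_z|\,|g_z|\,|U_zP_mf_z|\,dx\,dz,\\
{\rm L}_m&=\iint|S_{m-4}w_z|\,|Q_mg_z|\,|U_zP_mf_z|\,dx\,dz.
\end{align*}

In ${\rm H}_m$ the velocity has high horizontal frequency, so the quantity $A$ can be used. The embeddings $H^r\subset L^{2/(1-r)}$ and $H^1\subset B^r_{2/r,2}$ on $\R^2$ (see \cite[Chapters 1 and 2]{bcd}) give
$$\|g\|_{2/(1-r)}\lesssim\|g\|_{H^r},\qquad\int_\R\|\delta_z^2g\|_{2/r}^2\frac{dz}{|z|^{1+2r}}\lesssim\|g\|_{H^1}^2.$$
By Plancherel's theorem, $\int\|g_z\|_2^2|z|^{-1-2r}dz\lesssim\|f\|_{H^r}^2$. Hence, by \eqref{Uz},
\begin{align*}
{\rm H}_m&\lesssim2^m\|P_mf\|_{2/(1-r)}\int_\R\|\delta_z^2Q_mu_1\|_{2/r}\|g_z\|_2\frac{dz}{|z|^{1+2r}}\\
&\lesssim2^{m\beta}\|P_mf\|_{H^r}\,2^{m\alpha}\|Q_mu\|_{H^1}\,\|f\|_{H^r}.
\end{align*}
It follows from \eqref{LP} that
\begin{equation}\label{Hm}
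\sum_{m\ge0}{\rm H}_m\lesssim A\|f\|_{H^r}D.
\end{equation}

In ${\rm L}_m$ both copies of $f$ have high horizontal frequency. Indeed,
$$\|P_mf\|_2\lesssim2^{-m(r+\beta)}D,\qquad\|Q_mg_z\|_2\lesssim|z|^r2^{-m\beta}D.$$
Let $\tau=2r-r/q'=r(1+1/q)$. Then $0<\tau<1$ by \eqref{range}. Using H\"older's inequality with exponents $q,p,p$, together with \eqref{Uz} and \eqref{interp}, we find that
\begin{align*}
{\rm L}_m&\lesssim\|\nabla u\|_q\|f\|_\infty^{2/q}D^{2/q'}\,2^{-m(r+2\beta)/q'}\int_\R|z|^{-\tau}\min\{2^m,|z|^{-1}\}\,dz\\
&\lesssim\|\nabla u\|_q\|f\|_\infty^{2/q}D^{2/q'}\,2^{2m(r-(r+\beta)/q')},
\end{align*}
because the integral is a constant multiple of $2^{m\tau}$. By \eqref{range2}, the last bound is summable in $m$. Together with \eqref{I1}, \eqref{I2} and \eqref{Hm}, this proves the lemma.
\end{proof}

For real $t$ and $b\ge1$, write $t^{[b]}=|t|^{b-1}t$. We recall the Stroock--Varopoulos inequality
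\begin{equation}\label{SV}
\int f^{[q-1]}\Lambda_1^{2\gamma}f\,dx\ge\frac{4(q-1)}{q^2}\big\|\Lambda_1^\gamma f^{[q/2]}\big\|_2^2,\qquad0<\gamma\le1,\quad q\ge2.
\end{equation}
For $\gamma=1$ it is an integration by parts. For $\gamma<1$ it follows from the expression of both sides by first differences and the elementary inequality
$$(t_1-t_2)\big(t_1^{[q-1]}-t_2^{[q-1]}\big)\ge\frac{4(q-1)}{q^2}\big(t_1^{[q/2]}-t_2^{[q/2]}\big)^2.$$

\begin{lemma}\label{vort}
Let $(u,\theta)$ be a smooth solution of \eqref{B}, $2\le q<\infty$ and $0<r<1$. Suppose that
$$q<\max\Big\{\frac2{1-r},\ 2+\frac{2r}\beta\Big\}.$$
Then
$$\frac d{dt}\|\omega\|_q^q\lesssim\big(1+\|\theta\|_\infty^2+\|J_1^\beta\theta\|_{H^r}^2+\|\curl F\|_q\big)\big(1+\|\omega\|_q^q\big).$$
\end{lemma}

\begin{proof}
Let $D=\|J_1^\beta\theta\|_{H^r}$ and $B=(\sum_m2^{2m\beta}\|P_m\theta\|_q^2)^{1/2}$. We first check that
\begin{equation}\label{Bq}
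B\lesssim\|\theta\|_\infty+D.
\end{equation}
If $q<2/(1-r)$, this follows from $H^r\subset L^q$ and \eqref{LP}. If $q<2+2r/\beta$, then $2(r+\beta)/q>\beta$, and it follows from
$$\|P_m\theta\|_q\lesssim\|\theta\|_\infty^{1-2/q}\big(2^{-m(r+\beta)}D\big)^{2/q}.$$

Put $Y=\omega^{[q/2]}$ and $Z=\omega^{[q-1]}=|Y|^{1-2/q}Y$. We next show that
\begin{equation}\label{source}
\Big|\int Z\,\partial_1\theta\,dx\Big|\lesssim B\|Y\|_2^{1-2/q}\|J_1^\alpha Y\|_2.
\end{equation}
The mean value theorem and H\"older's inequality give
\begin{equation}\label{dZ}
\|\delta_y^1Z\|_{q'}\lesssim\|Y\|_2^{1-2/q}\|\delta_y^1Y\|_2,\qquad\|Z\|_{q'}=\|Y\|_2^{2-2/q}.
\end{equation}
The first bound also holds with $\partial_1$ in place of $\delta_y^1$. As $\|\theta\|_q\lesssim B$, an integration by parts proves \eqref{source} for $\alpha=1$.

Let $\alpha<1$. For $m\ge4$, the operator $S_{m-4}$ is a convolution in $x_1$ with an even kernel $k_m$ of integral one. Hence
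$$\|Q_mZ\|_{q'}^2\lesssim\int_\R|k_m(y)|\,\|\delta_y^1Z\|_{q'}^2\,dy.$$
Since $\sum_m2^{2m\alpha}|k_m(y)|\lesssim|y|^{-1-2\alpha}$, we deduce from \eqref{dZ} that
$$\sum_{m\ge0}2^{2m\alpha}\|Q_mZ\|_{q'}^2\lesssim\|Z\|_{q'}^2+\int_\R\|\delta_y^1Z\|_{q'}^2\frac{dy}{|y|^{1+2\alpha}}\lesssim\|Y\|_2^{2-4/q}\|J_1^\alpha Y\|_2^2.$$
On the other hand, $S_{m-4}P_m=0$ and $\alpha+\beta\ge1$ imply
$$\Big|\int Z\,\partial_1\theta\,dx\Big|\lesssim\sum_{m\ge0}2^{m\beta}\|P_m\theta\|_q\,2^{m\alpha}\|Q_mZ\|_{q'}.$$
So \eqref{source} holds in this case too.

Now multiply \eqref{V} by $Z$ and integrate. By \eqref{SV} and \eqref{source}, there is $c>0$ such that
$$\frac d{dt}\|\omega\|_q^q+c\|\Lambda_1^\alpha Y\|_2^2\le CB\|Y\|_2^{1-2/q}\|J_1^\alpha Y\|_2+q\|\curl F\|_q\|\omega\|_q^{q-1}.$$
Since $\|Y\|_2^2=\|\omega\|_q^q$, Young's inequality and \eqref{Bq} complete the proof.
\end{proof}

{\it Proof of Theorem \ref{main}: $L^q$ bounds}. Let $(u,\theta)$ be a smooth solution on $[0,T]$ which satisfies \eqref{data}. We call a quantity \emph{controlled} if it is bounded in terms of $\nu,\kappa$, the exponents involved, $R$ and an upper bound for $T$. Our aim is to show that
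\begin{equation}\label{goal}
\sup_{t\le T}\|\omega(t)\|_q\ \text{ is controlled}
\end{equation}
for every $q\in[2,\infty)$. Note that $H^{s-1}\subset H^1\cap L^\infty$. Thus \eqref{data} bounds $\curl u_0$ and $\theta_0$ in $H^1\cap L^\infty$, and $\curl F$ and $G$ in $L^1(0,T;H^1\cap L^\infty)$.

The $L^q$ estimate for $\theta$, with \eqref{SV} and $q\to\infty$, gives
\begin{equation}\label{max}
\|\theta(t)\|_\infty\le\|\theta_0\|_\infty+\int_0^T\|G\|_\infty\,dt\lesssim R.
\end{equation}
In two dimensions $(u\cdot\nabla u,u)_{H^1}=0$, and also $(u\cdot\nabla\theta,\theta)_{L^2}=0$. Lemma \ref{energy} with $\sigma=1$ and Gronwall's inequality therefore show that
\begin{equation}\label{ens}
\sup_{t\le T}\|u\|_{H^1}^2+\int_0^TA^2\,dt\ \text{ is controlled},\qquad A=\|J_1^\alpha u\|_{H^1}.
\end{equation}
In particular, \eqref{goal} holds for $q=2$.

Suppose that \eqref{goal} holds for some $q\ge2$, and let $r$ satisfy \eqref{range}. Put $X=\|\theta\|_2^2+\|\Lambda^r\theta\|_2^2$ and $D=\|J_1^\beta\theta\|_{H^r}$. We test the temperature equation with $\theta+\Lambda^{2r}\theta$, and apply Lemma \ref{comm} and the Calder\'on--Zygmund inequality $\|\nabla u\|_q\lesssim\|\omega\|_q$. For some $c>0$ this yields
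$$\frac{dX}{dt}+2cD^2\le C\big(X+\|G\|_{H^r}X^{1/2}+AX^{1/2}D+\|\omega\|_q\|\theta\|_\infty^{2/q}D^{2/q'}\big).$$
By Young's inequality,
$$\frac{dX}{dt}+cD^2\le C\big(1+A^2+\|G\|_{H^r}\big)(1+X)+C\|\omega\|_q^q\|\theta\|_\infty^2.$$
In view of \eqref{max} and \eqref{ens}, the integral $\int_0^TD^2\,dt$ is controlled. By Lemma \ref{vort}, statement \eqref{goal} then holds for every exponent $\widetilde q\ge2$ with
$$\widetilde q<\max\Big\{\frac2{1-r},\ 2+\frac{2r}\beta\Big\}.$$
The first entry of this maximum equals $2q$ at $r=1-1/q$, and the second equals $2q$ at $r=\beta(q-1)$. Taking $r$ close to the upper bound in \eqref{range}, we obtain \eqref{goal} for every $\widetilde q\in[2,2q)$. Starting from $q=2$, we reach any finite exponent in finitely many steps.\qed

\section{Proof of Theorem \ref{main}: $H^s$ bounds}

Once $\nabla u$ lies in $L^q$ for large $q$, horizontal dissipation of any positive order controls the transport term.

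\begin{lemma}\label{grad}
Let $0<\gamma\le1$, $2/\gamma<q<\infty$ and $\dv u=0$. Then
$$\Big|\int\nabla(u\cdot\nabla f)\cdot\nabla f\,dx\Big|\lesssim\|u\|_{W^{1,q}}\|\nabla f\|_2\|J_1^\gamma\nabla f\|_2.$$
\end{lemma}

\begin{proof}
The integral equals
$$\int\partial_1u_1\big((\partial_1f)^2-(\partial_2f)^2\big)\,dx+\int(\partial_1u_2+\partial_2u_1)\,\partial_1f\,\partial_2f\,dx.$$
By Morrey's inequality, $\|P_mu\|_\infty\lesssim2^{-m(1-2/q)}\|u\|_{W^{1,q}}$. Hence $N_{1-\gamma}(u)\lesssim\|u\|_{W^{1,q}}$, and Lemma \ref{pot} bounds the first term. For the second term we use H\"older's inequality and
$$\|\partial_1f\|_{2q/(q-2)}\lesssim\|\Lambda^{2/q}\partial_1f\|_2\le\|\Lambda_1^{2/q}\nabla f\|_2\le\|J_1^\gamma\nabla f\|_2.$$
The middle step holds because $|\xi|^{2/q}|\xi_1|\le|\xi_1|^{2/q}|\xi|$.
\end{proof}

We also need the Kato--Ponce commutator estimate \cite{kp}, in the form given in \cite[Section 3.6]{taylor}. If $s>0$ and $P$ has a symbol in $S^s_{1,0}$, then
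\begin{equation}\label{KP}
\|P(fg)-fPg\|_2\lesssim\|f\|_{W^{1,\infty}}\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_\infty.
\end{equation}

\medskip

{\it Proof of Theorem \ref{main}: $H^s$ bounds}. We continue with a smooth solution on $[0,T]$ which satisfies \eqref{data}. Fix $q>2/\min\{\alpha,\beta\}$. By \eqref{goal} and \eqref{ens}, $\sup_{t\le T}\|u\|_{W^{1,q}}$ is controlled. We have
$$(u\cdot\nabla u,u)_{H^2}=\int\nabla(u\cdot\nabla\omega)\cdot\nabla\omega\,dx,\qquad(u\cdot\nabla\theta,\theta)_{H^1}=\int\nabla(u\cdot\nabla\theta)\cdot\nabla\theta\,dx.$$
We estimate these terms by Lemma \ref{grad}, with $\gamma=\alpha$ and $\gamma=\beta$ respectively. Lemma \ref{energy} and Young's inequality then give
$$\frac{dE_2}{dt}+\frac\nu2\|J_1^\alpha u\|_{H^2}^2\lesssim\big(1+\|u\|_{W^{1,q}}^2+\|(F,G)\|_{X^2}\big)(1+E_2).$$
So $\int_0^T\|J_1^\alpha u\|_{H^2}^2\,dt$ is controlled. Since $\alpha>0$, it follows from \eqref{bern} and \eqref{LP} that
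$$\|u\|_{W^{1,\infty}}\lesssim\sum_{m\ge0}\|P_mu\|_{H^2}\lesssim\|J_1^\alpha u\|_{H^2}.$$
Thus $\int_0^T\|u\|_{W^{1,\infty}}\,dt$ is controlled.

Apply \eqref{KP} with $P=J^s$ to $u_j\partial_ju$, and with $P=J^{s-1}\partial_j$ to $u_j\theta$. Since $\dv u=0$, Lemma \ref{energy} yields
$$\frac{dE_s}{dt}+\nu\|J_1^\alpha u\|_{H^s}^2+\nu^{-1}\|J_1^\beta\theta\|_{H^{s-1}}^2\lesssim\big(1+\|u\|_{W^{1,\infty}}+\|\theta\|_\infty+\|(F,G)\|_{X^s}\big)(1+E_s).$$
We conclude that
\begin{equation}\label{final}
\sup_{t\le T}E_s+\int_0^T\big(\|J_1^\alpha u\|_{H^s}^2+\|J_1^\beta\theta\|_{H^{s-1}}^2\big)\,dt\ \text{ is controlled}.
\end{equation}

We now pass from this a priori bound to the theorem. For smooth data and forces, the Friedrichs method gives a local smooth solution, which continues as long as its Sobolev norms remain bounded. The construction is the same as in \cite[Section 2]{dp}, since the dissipative terms are nonnegative Fourier multipliers. As \eqref{final} holds for every $s>2$, this solution is global.

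Next let $(u,\theta)$ and $(\widetilde u,\widetilde\theta)$ be two solutions in $L^\infty(0,T;X^s)$, and let $(w,\vartheta)$ be their difference. The computation of Lemma \ref{energy} with $\sigma=1$ applies to $(w,\vartheta)$, with nonlinear terms $u\cdot\nabla w+w\cdot\nabla\widetilde u$ and $u\cdot\nabla\vartheta+w\cdot\nabla\widetilde\theta$. We have
$$|(u\cdot\nabla w,w)_{H^1}|\lesssim\|\nabla u\|_\infty\|w\|_{H^1}^2,\qquad(u\cdot\nabla\vartheta,\vartheta)_{L^2}=0.$$
Since $\|fg\|_2\lesssim\|f\|_{H^1}\|g\|_{H^{s-2}}$ for $s>2$, we also have
$$\|w\cdot\nabla\widetilde u\|_{H^1}+\|w\cdot\nabla\widetilde\theta\|_2\lesssim\|w\|_{H^1}\|(\widetilde u,\widetilde\theta)\|_{X^s}.$$
Gronwall's inequality now gives
\begin{equation}\label{stab}
\sup_{t\le T}\|(w,\vartheta)\|_{X^1}\le C\Big(\|(w,\vartheta)(0)\|_{X^1}+\int_0^T\|(F-\widetilde F,G-\widetilde G)\|_{X^1}\,dt\Big),
\end{equation}
where $C$ depends on $T$ and on the $L^\infty(0,T;X^s)$ norms of the two solutions. This proves uniqueness.

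For existence, approximate the data in $X^s$ and the forces in $L^1(0,T;X^s)$ by smooth ones. By \eqref{final} and \eqref{stab}, the corresponding solutions converge in $C([0,T];X^1)$. The limit solves \eqref{B} and satisfies \eqref{final}.

It remains to check continuity in $X^s$. Let $(f,\gamma)$ be $(J^{s-1}\omega,\alpha)$ or $(J^{s-1}\theta,\beta)$. By \eqref{KP}, \eqref{final} and $\alpha+\beta\ge1$,
$$\partial_tf+u\cdot\nabla f=g_1+J_1^\gamma g_2,$$
with $f\in L^\infty_tL^2_x$, $g_1\in L^1_tL^2_x$ and $g_2,J_1^\gamma f\in L^2_tL^2_x$. The field $u$ is uniformly Lipschitz. By Friedrichs' lemma, the spatial mollifications of $f$ solve the same equation with mollified right side, up to errors which tend to zero in $L^1_tL^2_x$. The energy identity for the difference of two mollifications shows that they converge in $C([0,T];L^2)$. Hence $(u,\theta)\in C([0,T];X^s)$. Since $T$ is arbitrary, the theorem follows.\qed

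\section{Proof of Theorem \ref{sharp}}

Assume now that $\alpha+\beta<1$. On a wave with vertical frequency $\lambda$, the drift $(0,\lambda^{-1}V(x_1,t))$ acts as multiplication by $iV$. This leads to the following operators on $\R\times[0,T]$, where $\Lambda_1=|\partial_x|$:
$$\mathcal A=\partial_t+iV+\nu\Lambda_1^{2\alpha},\qquad\mathcal B=\partial_t+iV+\kappa\Lambda_1^{2\beta}.$$
Fix real functions $\rho,\chi\in C_0^\infty(\R)$ such that $\rho\not\equiv0$ and $\chi=1$ near the support of $\rho$.

\begin{lemma}\label{oneD}
Let $\mu$ be sufficiently large and $T=\mu^{-2\min\{\alpha,\beta\}}$. There are a real function $\Psi$ and complex functions $\Theta,W$, all in $C^\infty([0,T];H^\infty(\R))$, with the following properties. For $V=\partial_x\Psi$ we have $\mathcal AW=\partial_x\Theta$, $W(0)=0$, and
$$\|\Theta(0)\|_2+\int_0^T\|\mathcal B\Theta\|_2\,dt\lesssim1,\qquad\sup_{t\le T}\|W(t)\|_2\gtrsim\mu^{1-\alpha-\beta}.$$
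The implied constants do not depend on $\mu$.
\end{lemma}

\begin{proof}
Let $\gamma=\max\{\alpha,\beta\}$, and set
$$\Omega=\mu^{\alpha+\beta},\qquad\eta=\mu^{-|\alpha-\beta|},\qquad\varphi=\mu x-\Omega t,\qquad\Psi=\Omega\mu^{-1}\chi\sin\varphi.$$
Then $V=\Omega\cos\varphi$ on the support of $\rho$, and
\begin{equation}\label{par}
\eta\mu^{2\gamma}=\Omega\le\mu,\qquad\eta\Omega=T^{-1},\qquad T\eta\mu=\mu^{1-\alpha-\beta}.
\end{equation}
Define
\begin{align*}
\Theta&=\rho e^{i\sin\varphi},&Z&=\rho(1-i\nu^{-1}\eta\cos\varphi),&&\text{if }\alpha\ge\beta,\\
\Theta&=\rho(1-i\kappa^{-1}\eta\cos\varphi),&Z&=\rho e^{-i\sin\varphi},&&\text{if }\alpha<\beta.
\end{align*}
In both cases $\|\Theta\|_2+\|Z\|_2\lesssim1$. Let $\mathcal A'=-\partial_t+iV+\nu\Lambda_1^{2\alpha}$ be the transpose of $\mathcal A$. We claim that, uniformly in $t$,
\begin{equation}\label{claim}
\|\mathcal B\Theta\|_2+\|\mathcal A'Z\|_2\lesssim T^{-1},\qquad\re\int Z\,\partial_x\Theta\,dx\gtrsim\eta\mu.
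\end{equation}

Suppose first that $\alpha\ge\beta$. Then $(\partial_t+iV)\Theta=0$, so
$$\|\mathcal B\Theta\|_2\lesssim\|\Theta\|_2^{1-\beta}\|\partial_x^2\Theta\|_2^\beta\lesssim\mu^{2\beta}=T^{-1}.$$
For $\mu\ge1$ we have $\big||\xi\pm\mu|^{2\gamma}-\mu^{2\gamma}\big|\lesssim\mu^{2\gamma-1}(1+|\xi|)^2$. By Plancherel's theorem and \eqref{par},
$$\|\eta\Lambda_1^{2\gamma}(\rho\cos\varphi)-V\rho\|_2\lesssim\eta\mu^{2\gamma-1}\le1.$$
Consequently,
$$\mathcal A'Z=-\partial_tZ+\nu^{-1}\eta V\rho\cos\varphi+\nu\Lambda_1^{2\alpha}\rho+i\big(V\rho-\eta\Lambda_1^{2\alpha}(\rho\cos\varphi)\big)$$
has $L^2$ norm $O(\eta\Omega+1)=O(T^{-1})$. Since $\int\rho\,\partial_x\Theta\,dx=-\int\rho'\Theta\,dx=O(1)$, we also get
$$\re\int Z\,\partial_x\Theta\,dx=\nu^{-1}\eta\mu\int\rho^2\cos^2\varphi\,\cos(\sin\varphi)\,dx+O(1).$$
Here $\cos(\sin\varphi)\ge\cos1>0$. As $\mu\to\infty$, we have $\eta\mu\to\infty$, and $\int\rho^2\cos^2\varphi\,dx\to\frac12\|\rho\|_2^2$ uniformly in $t$. This proves \eqref{claim}.

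If $\alpha<\beta$, then $(-\partial_t+iV)Z=0$, and the same computations apply with the roles of $\Theta$ and $Z$ exchanged. In this case
$$\re\int Z\,\partial_x\Theta\,dx=-\re\int\Theta\,\partial_xZ\,dx=\kappa^{-1}\eta\mu\int\rho^2\cos^2\varphi\,\cos(\sin\varphi)\,dx+O(1),$$
and \eqref{claim} follows again.

Let $W$ solve the linear equation $\mathcal AW=\partial_x\Theta$ with $W(0)=0$. Multiplication by $V$ is bounded on every $H^k$, so Duhamel's formula gives $W\in C^\infty([0,T];H^\infty)$. We have
$$\int_0^T\!\!\int Z\,\partial_x\Theta\,dx\,dt=\int W(T)Z(T)\,dx+\int_0^T\!\!\int W\mathcal A'Z\,dx\,dt.$$
By \eqref{claim}, this implies $T\eta\mu\lesssim\sup_{t\le T}\|W(t)\|_2$. The lemma now follows from \eqref{par} and \eqref{claim}.
\end{proof}

{\it Proof of Theorem \ref{sharp}}. Fix $a>0$ and a large $\mu$, and take $T,\Psi,\Theta,W$ from Lemma \ref{oneD}, regarded as functions of $(x_1,t)$. For $\lambda\ge1$ put $e_\lambda(x_2)=\rho(x_2)e^{i\lambda x_2}$. With $\nabla^\perp=(-\partial_2,\partial_1)$, define $u=v+w$ and $\theta$ by
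$$v=\lambda^{-1}\nabla^\perp\big(\Psi\chi(x_2)\big),\qquad w=-a\lambda^{-1-s}\nabla^\perp\re(We_\lambda),\qquad\theta=a\lambda^{1-s}\re(\Theta e_\lambda).$$
Let $\mathbb P$ be the Leray projection, and set
$$F=\mathbb P\big(\partial_tu+u\cdot\nabla u+\nu\Lambda_1^{2\alpha}u-\theta e_2\big),\qquad G=\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda_1^{2\beta}\theta.$$
Then $(u,\theta)$ is a smooth solution of \eqref{B} on $[0,T]$. We let $\lambda\to\infty$ with $a$ and $\mu$ fixed.

Write $\mathcal O(\lambda^k)$ for a sum $\lambda^k\sum_{|n|\le2}b_{n,\lambda}(x,t)e^{in\lambda x_2}$ whose coefficients are bounded in $C^\infty([0,T];H^\infty(\R^2))$, uniformly in $\lambda$. Such a sum has $H^\sigma$ norm $O(\lambda^{k+\sigma})$ for $\sigma\ge0$. From the definitions,
$$w_1=\mathcal O(\lambda^{-s}),\qquad w_2=\mathcal O(\lambda^{-1-s}),\qquad\curl w=a\lambda^{1-s}\re(We_\lambda)+\mathcal O(\lambda^{-s}).$$
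In particular, $w\cdot\nabla\theta$ and $w\cdot\nabla\omega$ are $\mathcal O(\lambda^{-s})$. When $x_2$ is near the support of $\rho$, we have $v=(0,\lambda^{-1}V)$. It follows that
\begin{align*}
G&=a\lambda^{1-s}\re\big(e_\lambda\mathcal B\Theta\big)+\mathcal O(\lambda^{-s}),\\
\curl F&=(\partial_t+v\cdot\nabla+\nu\Lambda_1^{2\alpha})\curl v+a\lambda^{1-s}\re\big(e_\lambda(\mathcal AW-\partial_1\Theta)\big)+\mathcal O(\lambda^{-s}).
\end{align*}
In the formula for $\curl F$, the second term vanishes. The first term is $O(\lambda^{-1})$ in every $H^\sigma$, because $\lambda v$ does not depend on $\lambda$. Since $s>2$, we also have $\|F\|_2=O(\lambda^{-1})$. As $\dv F=0$ and $u(0)=v(0)$, we obtain
$$\|u(0)\|_{H^s}+\sup_{t\le T}\|F(t)\|_{H^s}=O(\lambda^{-1}).$$

For every complex $b\in H^\infty(\R^2)$,
$$\lim_{\lambda\to\infty}\lambda^{1-s}\|\re(be^{i\lambda x_2})\|_{H^{s-1}}=2^{-1/2}\|b\|_2.$$
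Lemma \ref{oneD}, dominated convergence and the inequality $\|u\|_{H^s}\ge\|\omega\|_{H^{s-1}}$ therefore give
$$\limsup_{\lambda\to\infty}\Big(\|(u,\theta)(0)\|_{X^s}+\int_0^T\|(F,G)\|_{X^s}\,dt\Big)\le Ca$$
and
$$\liminf_{\lambda\to\infty}\,\sup_{t\le T}\|u(t)\|_{H^s}\ge ca\mu^{1-\alpha-\beta},$$
with $C,c>0$ independent of $a$ and $\mu$. Choose $a=\varepsilon/(2C)$. Then choose $\mu$ so large that $T\le\varepsilon$ and $ca\mu^{1-\alpha-\beta}\ge2/\varepsilon$. Any sufficiently large $\lambda$ gives the required solution.\qed

\begin{remark}
If $\max\{\alpha,\beta\}\ge1/2$, then
$$\sup_{\xi_1}\int_0^t|\xi_1|e^{-\nu(t-\tau)|\xi_1|^{2\alpha}-\kappa\tau|\xi_1|^{2\beta}}\,d\tau\lesssim1+t,$$
so the linearization of \eqref{B} at the state of rest is well posed in $X^s$. In this case the growth in Theorem \ref{sharp} is due to the transport term. That theorem uses external forces and does not exhibit a singularity. We do not decide here whether smooth solutions of the unforced system are global when $\alpha+\beta<1$.
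\end{remark}

\end{document}
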